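\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\sC}{\mathsf C}

\begin{document}

\title[Unstable wavenumbers of the shear layer]{The Unstable Wavenumbers of the Hyperbolic Tangent Shear Layer for the Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Wang, Wu and Zhang proved that the shear layer $U=\tanh Y$ of the two-dimensional compressible Euler equations is unstable at every Mach number $m$, provided the wavenumber $\al$ is small enough. We remove the smallness of $\al$. For every $m\ge1$, the unstable wavenumbers form exactly one interval $(0,\al_c(m))$, and each of them carries exactly two unstable eigenvalues. The threshold lies between $1/(4m)$ and $\sqrt3/(4m)$, and $m\al_c(m)$ tends to the root $0.4265\ldots$ of an elementary equation as $m\to\infty$. For $m\le9/10$, the layer is unstable if and only if $\al^2+m^2<1$. At every Mach number, instability requires $\al m<1/2$, and this constant is optimal. The proof continues the Rayleigh equation to the complex pole of the profile, which yields a sign condition for unstable modes and an exact monodromy identity for neutral ones.
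\end{abstract}

\maketitle

\section{Introduction}

We study a compressible shear layer under perturbations of arbitrary wavelength. The flow obeys the isentropic Euler equations
\[
\pa_t\rho^e+\nabla\cdot(\rho^eU^e)=0,\qquad
\rho^e(\pa_tU^e+U^e\cdot\nabla U^e)+\nabla P(\rho^e)=0
\]
for $(x,Y)\in\mathbb R^2$. We linearize at the steady state $\rho^e=1$, $U^e=(U(Y),0)$, where
\[
U(Y)=\tanh Y,
\]
and we write $m=P'(1)^{-1/2}$ for the Mach number. Put $V=U-c$. A perturbation $(\rho,u,v)(Y)e^{i\al(x-ct)}$ with $\al>0$ solves the linearized equations when
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&i\al V\rho+i\al u+v'=0,\\
&i\al Vu+U'v+i\al m^{-2}\rho=0,\\
&i\al Vv+m^{-2}\rho'=0,\qquad v(\pm\infty)=0.
\end{aligned}\right.
\end{equation}
We call $c$ an \emph{unstable eigenvalue} if $\im c>0$ and \eqref{lin} has a non-trivial solution. The set of $\al>0$ for which an unstable eigenvalue exists is denoted by $\cU(m)$.

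Eliminating $u$ and $v$, and writing $p=\rho$, we obtain the pressure form of the compressible Rayleigh equation,
\begin{equation}\label{ray}
p'=V^2q,\qquad q'=\al^2\big(V^{-2}-m^2\big)p .
\end{equation}
One recovers $v=iVq/(\al m^2)$, and then $u$ from the second line of \eqref{lin}. The unstable eigenvalues are the zeros of the Wronskian $W(\al,c)$ of the two decaying solutions of \eqref{ray}; see \eqref{W}. We always count them with their multiplicity as zeros of $W$.

\medskip

For incompressible flows, Howard \cite{Ho} confined the unstable eigenvalues to a semicircle, and Lin \cite{Li} proved instability criteria by perturbing neutral modes. The compressible theory goes back to Lees and Lin \cite{LL}. A vortex sheet has no growing two-dimensional mode when $m>\sqrt2$ \cite{Mi}, and Coulombel and Secchi \cite{CS1,CS2} proved its linear and nonlinear stability in that range. Li, Zhang and Zhao \cite{LZZ} recently obtained inviscid damping for flows whose shear rate is bounded below and varies slowly.

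The profile $\tanh Y$ is the standard model of a layer of finite thickness. Blumen \cite{Bl} found the explicit neutral curve $\al^2+m^2=1$. Using numerical computation and formal expansions, Blumen, Drazin and Billings \cite{BDB} found a second, radiating mode which survives at all supersonic Mach numbers. Drazin and Davey \cite{DD} refined the resulting stability diagram. Related computations are in \cite{JG}, and a formal theory for large $m$ is in \cite{BG}.

The closest rigorous result is due to Wang, Wang, Wu and Zhang \cite[Theorem 1.1]{WWWZ}. For each $m>0$ they construct an unstable eigenvalue when $0<\al<\al_0(m)$, with an unspecified small $\al_0(m)$, and they give its asymptotics as $\al\to0$. Their profile is a general monotone one for $m<\sqrt2$, and is $\tanh Y$ for $m\ge\sqrt2$. Their theorem does not say how far the instability extends, how many unstable modes there are, or whether shorter waves are stable. As far as we know, the supersonic stability diagram has not been proved before.

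\medskip

Our main result is the following.

\begin{theorem}\label{main}
Let $U(Y)=\tanh Y$.
\begin{enumerate}
\item For every $m>0$, there is no unstable eigenvalue if $\al m\ge\frac12$. The constant $\frac12$ cannot be lowered.

\item For every $m\ge1$ there is a number $\al_c(m)$ such that
\[
\cU(m)=(0,\al_c(m)),\qquad \frac1{4m}<\al_c(m)<\frac{\sqrt3}{4m}.
\]
For each $\al\in\cU(m)$ there are exactly two unstable eigenvalues. As $\al\uparrow\al_c(m)$ they converge to $\pm c_0(m)$, where $1-\frac1m<c_0(m)<1$. The function $\al_c$ is real analytic, and
\[
\al_c(m)=\frac{k_*}{m}+O(m^{-2})\qquad\text{as }m\to\infty,
\]
where $k_*=0.4265\ldots$ is the only root in $(0,\sqrt3/4)$ of
\begin{equation}\label{kstar}
e^{-2\pi k}+\cos\big(\pi\sqrt{1-4k^2}\big)=0 .
\end{equation}

\item For $0<m<1$ we have $(0,\sqrt{1-m^2})\subset\cU(m)$. Equality holds if $m\le\frac9{10}$.
\end{enumerate}
\end{theorem}

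\begin{remark}
Part (2) covers the whole range $m\ge\sqrt2$, in which \cite{WWWZ} treats the same profile. It replaces $\al_0(m)$ by the optimal threshold. It also shows that, for small $\al$, the eigenvalue $c(\al)$ of \cite{WWWZ} and its mirror image $-\overline{c(\al)}$ are the only unstable ones. For $1\le m<\sqrt2$ it gives a second unstable eigenvalue besides the one constructed there. Our proof does not use the results of \cite{WWWZ}.
\end{remark}

\begin{remark}
For perturbations of period $\Lambda$ in $x$ and $m\ge1$, the layer $\tanh(Y/h)$ has a growing mode if and only if $2\pi h/\Lambda<\al_c(m)$. Thus any fixed layer in a fixed periodic strip is spectrally stable once $m$ is large.
\end{remark}

\begin{remark}
For $\frac9{10}<m<1$ we do not determine $\cU(m)$; we only have the two inclusions in (1) and (3). Equality in (3) does fail near $m=1$. Indeed $\frac14\in\cU(1)$, and unstable eigenvalues persist under small changes of $m$. We also make no claim about other profiles, since the proof uses the analytic structure of $\tanh$.
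\end{remark}

{\bf Notations:}
\begin{itemize}
\item $k=\al m$, $s=1-c$ and $c=c_r+ic_i$. A prime denotes $\pa_Y$.
\item $\dot f=k\pa_kf$. Both this derivative and $\pa_c$ are taken at fixed $m$.
\item $N(\al)$ is the number of unstable eigenvalues.
\item Decimal constants in inequalities are rounded in the safe direction. No differential equation is solved numerically.
\end{itemize}

\section{Sketch of the proof}

The number $N(\al)$ can change only when a zero of $W$ reaches the real axis. We therefore locate all real zeros of $W$, which we call neutral modes.

\subsection{The pole of the profile}
On the line $Y=y-i\pi/2$ we have $U=\coth y$. This line has no critical layer, but it contains the pole $y=0$, where the exponents of \eqref{ray} are $-\frac12\pm\frac12\sqrt{1-4k^2}$. For $k>\frac12$ they are not real. The flux of an unstable mode would then have incompatible signs on the two sides of the pole. This gives part (1) of the theorem.

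\subsection{Neutral modes}
For real $c$ we work with the product of the two Frobenius solutions at each end of the layer. It satisfies an amplitude equation of the type introduced by Milne \cite{Mil}. A bootstrap argument for this equation excludes neutral modes that radiate into both streams.

A neutral mode that radiates into one stream satisfies two exact relations. The first balances the radiated flux against the flux absorbed in the critical layer. The second comes from computing the trace of the monodromy around the pole in two ways. Monodromy is used in a similar spirit for quasinormal frequencies of black holes \cite{MN}.

\subsection{Counting}
For $m\ge1$, the second relation defines a curve $k=K(c)$, and the first can hold at no more than one point of this curve. A winding number computation gives $N=2$ for small $\al$. Hence $N$ drops from $2$ to $0$ at a single wavenumber.

Section 3 contains the cutoff and the compactness needed for counting. The two relations are derived in Section 4, the amplitude estimates are proved in Section 5, and Section 6 completes the proof.

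\section{The compressible Rayleigh equation}

\subsection{Decaying solutions}
The profile maps the strip $\Sigma=\{-\pi/2<\im Y<0\}$ conformally onto the lower half-plane. In the variable $U$, equation \eqref{ray} has the regular singular points $\pm1$, $c$ and $\infty$. So for $c_i\ge0$ its solutions are holomorphic in $\Sigma$ and extend across the regular boundary points. We always continue solutions through $\Sigma$.

For $c_i>0$ let $\gamma_\pm=(1-m^2(1\mp c)^2)^{1/2}$ with $\re\gamma_\pm>0$, and extend $\gamma_\pm$ continuously to real $c$. If $|c_r|<1$ and $c_i>0$, then $\im\gamma_+>0>\im\gamma_-$. For $c\ne\pm1$ the Frobenius method gives solutions
\begin{equation}\label{frob}
p_\pm=e^{\mp\al\gamma_\pm Y}\chi_\pm(e^{\mp2Y}),\qquad \chi_\pm\text{ holomorphic near }0,\quad\chi_\pm(0)=1 .
\end{equation}
The denominators $j(j+\al\gamma_\pm)$, $j\ge1$, of the recursion never vanish. Hence $p_\pm$ are continuous in $(\al,m,c)$ and holomorphic in $c$ for $c_i>0$. The solution $p_-$ is also continuous at $c=1$. The Wronskian
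\begin{equation}\label{W}
W(\al,c)=q_+p_--p_+q_-
\end{equation}
does not depend on $Y$, and its zeros in $c_i>0$ are the unstable eigenvalues. Since $U$ is odd,
\begin{equation}\label{sym}
W(\al,-\bar c)=\overline{W(\al,c)} .
\end{equation}

The pair $(p,q/\al)$ solves a system whose matrix is $\al$ times a matrix that converges exponentially at both ends. The Volterra equations from $\pm\infty$ therefore give, as $\al\to0$,
\begin{equation}\label{long}
p_\pm\to1,\qquad\frac{q_\pm}{\al}\to\mp\frac{\gamma_\pm}{(1\mp c)^2},\qquad
\frac W\al\to\cD_0(c):=-\frac{\gamma_+}{(1-c)^2}-\frac{\gamma_-}{(1+c)^2}.
\end{equation}
The convergence is locally uniform in $c\neq\pm1$, and in $Y$ away from the singular points. For $(p_-,q_-)$ it also holds near $c=1$.

The next lemma is the classical semicircle theorem \cite{Ho,Bl}.

\begin{lemma}\label{semi}
Every unstable eigenvalue satisfies $|c|<1$.
\end{lemma}

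\begin{proof}
Let $Q=(|p'|^2+\al^2|p|^2)/|V|^4$. Integrating $(\bar pq)'$ over $\mathbb R$ gives $\int\bar V^2Q=k^2\int|p|^2>0$. The imaginary part gives $\int UQ=c_r\int Q$. The real part then gives $|c|^2\int Q<\int U^2Q<\int Q$.
\end{proof}

\subsection{The cutoff}

\begin{proposition}\label{cut}
If $k\ge\frac12$, there is no unstable eigenvalue.
\end{proposition}

\begin{proof}
By Hurwitz's theorem $\cU(m)$ is open, so we may assume $k>\frac12$. Put $\lambda=(k^2-\frac14)^{1/2}$, and let $p$ be an eigenfunction. By \eqref{frob}, $p$ and $q$ decay at both ends of the line $Y=y-i\pi/2$. On this line $U=\coth y$ is real, and $J=\im(\bar pq)$ satisfies
\[
\pa_yJ=2c_i(\coth y-c_r)\big(|q|^2+\al^2|V|^{-4}|p|^2\big),\qquad y\neq0.
\]
By Lemma \ref{semi}, the right side has the sign of $y$. Since $J(\pm\infty)=0$, we get $J(0^+)<0$ and $J(0^-)<0$.

Near the pole, $V=y^{-1}(1+O(y))$ and
\[
p=Ay^{-\frac12+i\lambda}(1+O(y))+By^{-\frac12-i\lambda}(1+O(y)),\qquad0\le\arg y\le\pi .
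\]
The cross terms in $\bar pq$ have a real sum at leading order. Taking $\arg y=0$ and $\arg y=\pi$, we find
\[
J(0^+)=\lambda\big(|A|^2-|B|^2\big),\qquad
J(0^-)=\lambda\big(e^{2\pi\lambda}|B|^2-e^{-2\pi\lambda}|A|^2\big).
\]
Thus $J(0^+)<0$ forces $J(0^-)>0$, a contradiction.
\end{proof}

\subsection{The points $c=\pm1$}

\begin{lemma}\label{ends}
For each $m>0$, the unstable eigenvalues for all $\al>0$ stay at a positive distance from $\pm1$.
\end{lemma}

\begin{proof}
Consider an unstable eigenvalue with $|s|=|1-c|\le\varepsilon$. By Lemma \ref{semi}, $\arg s\in(-\pi/2,0)$. Follow the ray $U=1+sx$, $0<|s|x\le\varepsilon$, which lies in the lower half-plane. Along it, $h=-p_+'/(2p_+)$ satisfies $h(0)=\al\gamma_+/2$ and
\[
\frac{x\,\pa_xh}{h}=\frac{\al^2}{4h}\,\frac{1-m^2V^2}{1+sx/2}-\frac{h}{1+sx/2}+\frac{2x}{1+x}.
\]
Since $|V|\le2\varepsilon$, we can choose $\varepsilon=\varepsilon(m)$ so that $\gamma_+$, $(1+sx/2)^{-1}$ and $(1-m^2V^2)/(1+sx/2)$ are all within $\frac1{10}$ of $1$. The vector field then points into the region
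\begin{equation}\label{sector}
|\arg h|\le\pi/4,\qquad|h|\ge\al/4
\end{equation}
along its boundary, and it decreases $|h|$ when $|h|$ is large. So \eqref{sector} holds on the ray. Because $c$ is an eigenvalue, we also have $h=-p_-'/(2p_-)$.

Suppose now that there are unstable eigenvalues $c_j\to1$ with wavenumbers $\al_j$. By Proposition \ref{cut} we may assume that $\al_j\to\al\ge0$ and $s_j/|s_j|\to e^{i\vartheta}$. We pass to the limit at $U=1+\varrho e^{i\vartheta}$, with $0<\varrho\le\varepsilon$.

If $\al=0$, then \eqref{long} gives $|h|/\al_j\to\varrho^2|1-4m^2|^{1/2}/8$. This contradicts \eqref{sector} for small $\varrho$.

If $\al>0$, the solution $p_-$ for $c=1$ has $\re h\ge0$ on the limiting ray. For $c=1$, the exponents at $U=1$ are $1\pm(1+\al^2/4)^{1/2}$, and $h$ tends to the leading exponent of $p_-$ as $\varrho\to0$. Hence $p_-$ is a multiple of the solution with positive exponent, which is real on $\mathbb R$ and tends to $0$ at $+\infty$. For $m>\frac12$ this is impossible, since $\im(\bar p_-q_-)$ is a non-zero constant on $\mathbb R$. For $m\le\frac12$ it is also impossible, since $V^{-2}>m^2$ makes $p_-$ positive and increasing.

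The point $c=-1$ follows from \eqref{sym}.
\end{proof}

Lemmas \ref{semi} and \ref{ends}, the continuity of $W$, and Hurwitz's theorem give the following principle.

\begin{lemma}\label{const}
If $W(\al_1,\cdot)$ has no zero in $(-1,1)$, then $N$ is finite and constant near $\al_1$.
\end{lemma}

\section{The dispersion relation on the real axis}

In this section and the next, $c\in(-1,1)$ is real and $k\le\frac12$. Let $Y_c=\operatorname{artanh}c$.

\subsection{The amplitude equation}
On the side $\pm(Y-Y_c)>0$ we put
\begin{gather*}
\tau=\frac{1\mp U}{1\mp c}\in(0,1),\qquad\beta=\frac{1\mp c}2,\qquad w=1-\tau,\qquad b=1-\beta\tau,\\
a=k^2(1\mp c)^2<1,\qquad\Omega=a-\al^2=-\al^2\gamma_\pm^2 .
\end{gather*}
Thus $\tau=0$ is the end of the layer and $\tau=1$ is the critical point. We have $|V|=2\beta w$, $\pa_Y=\mp2\tau b\,\pa_\tau$ and $w\le b\le1$. The side is called \emph{supersonic} if $\Omega\ge0$, and \emph{subsonic} otherwise. We write $\omega_\pm=\max(\Omega,0)^{1/2}$ and $\omega=\omega_-$. On a supersonic side, $p_\pm\sim e^{-i\omega_\pm Y}$.

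On a supersonic side let $X=|p_\pm|^2$. If $-1<\Omega<0$, let $X=p_\pm\tilde p_\pm$, where $\tilde p_\pm$ is given by \eqref{frob} with $\gamma_\pm$ replaced by $-\gamma_\pm$. In both cases $X$ is real, holomorphic in $\tau$ near $0$, and $X(0)=1$. Set $\ell=\log X$, and define $\xi$ by the first of the following equations:
\begin{equation}\label{amp}
\tau b\,\ell_\tau=-2w^2\xi,\qquad
\tau b\,\xi_\tau=\Phi:=\frac14\Big(a-\frac{\al^2}{w^2}-\frac{\Omega w^2}{X^2}\Big)+w^2\xi^2 .
\end{equation}
To get the second equation, let $p_1,p_2$ be the two factors of $X$ and put $\zeta_j=-\tau b\,\pa_\tau p_j/(w^2p_j)$. Then
\[
\tau b\,\pa_\tau\zeta_j=\tfrac14(a-\al^2w^{-2})+w^2\zeta_j^2,\qquad\zeta_1+\zeta_2=2\xi,\qquad(\zeta_1-\zeta_2)^2=-\Omega/X^2,
\]
the last identity being the constancy of the Wronskian. From \eqref{amp} we get $\xi(0)=0$ and
\begin{equation}\label{start}
X=1+\frac{\al^2-\Omega}{1+\Omega}\,\tau+O(\tau^2).
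\end{equation}

We denote by $X_\pm$ the value of $X$ at $\tau=1$. The exponents of \eqref{ray} at the critical point are $0$ and $3$ for all values of the parameters. Hence $X_\pm$ is real analytic in $(a,\al^2,\beta)$, and the derivatives of $X$ in these parameters are continuous up to $\tau=1$. Put
\[
\Gamma(\tau)=\int_0^\tau\frac{w^{-2}-1}{\tau b}\,d\tau,\qquad X_0=1-\frac{(1+c)^2}8 .
\]
The following estimates are proved in Section 5.

\begin{proposition}\label{est}
\begin{enumerate}
\item On a supersonic side, $X\ge1-a\tau$ and $\xi+\frac{\al^2}4\Gamma\ge0$.
\item Let $m\ge1$ and $1-\frac1m<c<1$. Then $X_+\ge1$. If $k<\sqrt3/4$, then also $X_+\le e^{2.47k^2}<1.6$ and $\dot X_+\ge0$.
\item Let $m\ge1$, $1-\frac1m<c<1$ and $k<\sqrt3/4$, and suppose that
\begin{equation}\label{flux}
\omega s^2=2\pi\al^2cX_- .
\end{equation}
Then $X_0\le X_-\le1.24$, and
\[
|k\pa_k\log X_-|\le1+\frac{3c}2,\qquad|\pa_c\log X_-|\le\frac4{3s},\qquad|\pa_c\log X_+|\le\frac s{1+c}.
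\]
\end{enumerate}
\end{proposition}

\subsection{Crossing the critical layer}

\begin{proposition}\label{cross}
We have $p_\pm(Y_c)\ne0$. The quantity $\cD=W/(p_+(Y_c)p_-(Y_c))$ satisfies
\begin{equation}\label{imD}
\im\cD=\frac{\omega_-}{(1+c)^2|p_-(Y_c)|^2}-\frac{\omega_+}{(1-c)^2|p_+(Y_c)|^2}-d,\qquad d:=\frac{2\pi\al^2c}{(1-c^2)^2}.
\end{equation}
If both sides are supersonic, then $\re\cD\ge2\al^2/(1-c^2)^2>0$.
\end{proposition}

\begin{proof}
On a supersonic side, $p_\pm(Y_c)\neq0$ by Proposition \ref{est}(1). On a subsonic side $V^{-2}>m^2$, so $p_\pm$ is positive and increases towards $Y_c$.

With $\eta=Y-Y_c$ we have $V=(1-c^2)/(c+\coth\eta)$. Therefore
\[
G_\pm=\frac{\pm1-\coth\eta+2c\log(1-e^{\mp2\eta})}{(1-c^2)^2}
\]
is the primitive of $V^{-2}-(1\mp c)^{-2}$ that vanishes at $\pm\infty$. On its own side, it equals $\mp\Gamma/(2(1\mp c)^2)$. After continuation through $\Sigma$,
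\[
G_+-G_-\to\frac{2(1-i\pi c)}{(1-c^2)^2}\qquad\text{as }\eta\to0 .
\]
Every solution satisfies $p=p(Y_c)+O(\eta^2)$, so $q-\al^2p(Y_c)G_\pm$ has a bounded derivative near $\eta=0$. Hence the limits $z_\pm=\lim_{\eta\to0}(q_\pm/p_\pm-\al^2G_\pm)$ exist in $\overline\Sigma$, and
\[
\cD=z_+-z_-+\frac{2\al^2(1-i\pi c)}{(1-c^2)^2}.
\]
We evaluate each $z_\pm$ from its own side. There $G_\pm$ is real and $\im(\bar p_\pm q_\pm)=-\omega_\pm/(1\mp c)^2$ is constant. This gives \eqref{imD}. On a supersonic side we also have
\[
\pm\re z_\pm=\frac2{(1\mp c)^2}\lim_{\tau\to1}\Big(\xi+\frac{\al^2}4\Gamma\Big)\ge0
\]
by Proposition \ref{est}(1). This proves the last assertion.
\end{proof}

\subsection{The monodromy identity}
For $m\ge1$ and $1-\frac1m<c<1$, the right side is subsonic and the left side is supersonic. Define
\begin{equation}\label{defs}
\begin{gathered}
\phi=\pi\big(1-\sqrt{1-4k^2}\big),\qquad\theta=\pi\al\gamma_+,\qquad S=\frac{\sin\theta}\theta,\\
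T=\frac{2\pi^2\al^2cX_+}{(1+c)^2},\qquad R=\cos\theta+TS .
\end{gathered}
\end{equation}

\begin{proposition}\label{neutral}
Let $m\ge1$, $k\le\frac12$, $0\le c<1$ and $W(\al,c)=0$. Then $c>1-\frac1m$, the relation \eqref{flux} holds, and
\begin{equation}\label{trace}
e^{\pi\omega}\cos\phi=R .
\end{equation}
In particular $k<\sqrt3/4$.
\end{proposition}

\begin{proof}
If $c\le1-\frac1m$, both sides are supersonic and $W\ne0$ by Proposition \ref{cross}. So $c>1-\frac1m$, and $\im\cD=0$ is exactly \eqref{flux}.

The equation has real coefficients on each of the four boundary intervals of $\Sigma$:
\[
(-\infty,0)-\tfrac{i\pi}2,\qquad(-\infty,Y_c),\qquad(Y_c,\infty),\qquad(0,\infty)-\tfrac{i\pi}2 .
\]
Number them $1$ to $4$ in this order. For a solution $f$, let $\sC_jf$ be the solution that equals $\bar f$ on the $j$-th interval. Each $\sC_j$ is an antilinear involution. By Schwarz reflection, $\sC_1\sC_4$ is the monodromy around the pole $Y=-i\pi/2$. The exponents there are $-\frac12\pm\frac12\sqrt{1-4k^2}$, so
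\begin{equation}\label{tr1}
\operatorname{tr}(\sC_1\sC_4)=2\cos\phi .
\end{equation}

We compute the same trace in the basis $f_1=p_+/p_+(Y_c)$, $f_2=\tilde p_+/\tilde p_+(Y_c)$. With $[f,g]=(fg'-gf')/V^2$ we have $[f_1,f_2]=2\al\gamma_+/(s^2X_+)$. Substituting $Y=y-i\pi/2$ in \eqref{frob} gives
\[
\sC_4f_1=e^{-i\theta}f_1,\qquad\sC_4f_2=e^{i\theta}f_2 .
\]
Since $W=0$, we also have $f_1=p_-/p_-(Y_c)$. The same substitution in $p_-=e^{-i\omega Y}\chi_-(e^{2Y})$ gives $\sC_1f_1=e^{-\pi\omega}\sC_2f_1$.

The solution $\sC_2f_1$ equals $1$ at $Y_c$. By \eqref{flux},
\[
[f_1,\sC_2f_1]=\frac{2i\omega}{(1+c)^2X_-}=2id .
\]
These two facts determine it, and we obtain
\[
\sC_1f_1=e^{-\pi\omega}\big((1-i\nu)f_1+i\nu f_2\big),\qquad\nu=\frac{2d}{[f_1,f_2]}>0 .
\]
The $f_2$-component of the identity $\sC_1^2f_1=f_1$ shows that the $f_2$-component of $\sC_1f_2$ is $e^{-\pi\omega}(1+i\nu)$. Therefore
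\[
\operatorname{tr}(\sC_1\sC_4)=2e^{-\pi\omega}\re\big(e^{i\theta}(1-i\nu)\big)=2e^{-\pi\omega}(\cos\theta+\nu\sin\theta).
\]
Since $\nu\sin\theta=TS$, comparison with \eqref{tr1} proves \eqref{trace}. Finally $0<\theta<\pi/2$ and $X_+\ge1$, so $R>0$. Hence $\phi<\pi/2$, that is, $k<\sqrt3/4$.
\end{proof}

\section{The proof of Proposition \ref{est}}

We use repeatedly that $w$ and $b$ decrease in $\tau$, and that
\[
\int_0^\tau\frac{d\tau}{w^2}=\frac\tau w,\qquad\int_0^\tau\frac{d\tau}{b^2}=\frac\tau b,\qquad\int_0^\tau\frac{d\tau}b\le\min\Big(\frac\tau b,\log\frac1w\Big).
\]
The function $F(\tau)=\int_0^\tau\frac w\tau\log\frac1w\,d\tau$ satisfies $F\le\tau$ and $F(1)=\frac{\pi^2}6-1<0.645$. Put
\[
E=(a-\al^2w^{-2})X-\frac{\Omega w^2}X=\Omega\Big(X-\frac{w^2}X\Big)-\al^2(w^{-2}-1)X .
\]
Then \eqref{amp} gives
\begin{equation}\label{E}
X\Phi=\tfrac14E+w^2X\xi^2,\qquad\tau b\,(X\xi)_\tau=\tfrac14E-w^2X\xi^2 .
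\end{equation}

Let $\delta$ denote either $k\pa_k$ or $\pa_c$ at fixed $\tau$, and let $P=X\delta\xi$. Differentiating \eqref{amp}, we obtain
\begin{equation}\label{var}
P_\tau=\frac{\Omega w^2}{2\tau bX}\,\delta\ell+f,\qquad(\delta\ell)_\tau=-\frac{2w^2}{\tau bX}\,P+g,\qquad P(0)=\delta\ell(0)=0 .
\end{equation}
For $\delta=k\pa_k$ the sources are $f=E/(2\tau b)$ and $g=0$. For $\delta=\pa_c$ they are
\begin{equation}\label{src}
f=\frac{\delta a}{4\tau b}\Big(X-\frac{w^2}X\Big)+\frac{\delta\beta}{b^2}X\Phi,\qquad g=\frac{\tau\,\delta\beta}b\,\ell_\tau .
\end{equation}

\subsection{A supersonic side}
Here $0<\al^2\le a<1$. By \eqref{start}, $X\ge w$ on some interval $[0,\tau_1]$. On any such interval,
\[
\tau b\,\pa_\tau\Big(\xi+\frac{\al^2}4\Gamma\Big)=\frac\Omega4\Big(1-\frac{w^2}{X^2}\Big)+w^2\xi^2\ge0 .
\]
So $\xi+\frac{\al^2}4\Gamma\ge0$. Since $\Gamma\le2\tau/(wb)$, it follows that
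\begin{equation}\label{up}
\xi\ge-\frac{\al^2\tau}{2wb},\qquad\ell_\tau\le\frac{\al^2w}{b^2},\qquad X\le w^{-\al^2}.
\end{equation}
The function $(a-\al^2w^{-2})w^{-\al^2}$ increases with $w\in(0,1]$, and it equals $\Omega\ge0$ at $w=1$. Hence $(a-\al^2w^{-2})X\le\Omega$, and
\begin{equation}\label{Ebd}
-\frac{2\al^2X\tau}{w^2}\le E\le\Omega\big(1-w^{2+\al^2}\big)\le(a-\al^2)(2+\al^2)\tau\le2a\tau .
\end{equation}
Now \eqref{E} and \eqref{amp} give
\begin{equation}\label{low}
X\xi\le\frac a2\int_0^\tau\frac{d\tau}b,\qquad-X_\tau\le a\min\Big(\frac{w^2}{b^2},F_\tau\Big),\qquad X\ge1-aF\ge1-a\tau .
\end{equation}
Since $1-a\tau>w$ for $\tau>0$, the inequality $X\ge w$ extends to all of $[0,1]$. This proves part (1), and \eqref{up}--\eqref{low} hold on $[0,1)$.

\subsection{The subsonic side}
Under the assumptions of part (2), the right side has $\beta\le\frac12$, so $b\ge\frac12$ and $w\le b^2$. Also $0<-\Omega\le\al^2\le k^2$.

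By \eqref{start}, $X>1$ and $\xi<0$ for small $\tau>0$. Whenever $X\ge1$ we have $E<0$, so $X\xi$ decreases by \eqref{E}. Thus $\xi$ stays negative and $X$ increases. In particular $X_+\ge1$.

For $\delta=k\pa_k$ we have $f<0$, and $\delta\ell$ and $-P$ are positive for small $\tau>0$ by \eqref{start}. Since $\Omega<0$, system \eqref{var} keeps them positive. Hence $\dot X_+\ge0$.

Now let $k<\sqrt3/4$ and put $n=2\al^2/(1-\al^2)$, so that $n\le\frac{32}{13}\al^2\le\frac6{13}$. On $[0,\tau_1]$ with $\tau_1<1$, let $M=\sup\ell_\tau$. Then $1-w^2X^{-2}\le2(1+M)\tau$, and so $-\Phi\le\al^2(2+M)\tau/(2w^2)$. Integrating \eqref{amp} gives
\[
\ell_\tau\le\al^2(2+M)\frac w{b^2}\le\al^2(2+M).
\]
Thus $M\le n$. Note that $\al^2(2+n)=n$. We conclude that on $[0,1)$,
\begin{equation}\label{sub}
|\xi|\le\frac{n\tau}{2wb},\qquad0\le\ell_\tau\le\frac{nw}{b^2}\le n,\qquad|\Phi|\le\frac{n\tau}{2w^2}.
\end{equation}
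For the upper bound on $\Phi$ we used $\Phi\le w^2\xi^2\le n^2\tau^2$. So $X_+\le e^n\le e^{2.47k^2}$, which proves part (2).

\subsection{Derivatives on the left side}
Assume the hypotheses of part (3). On the left side $\beta=(1+c)/2$, $a\le\frac34\beta^2$ and $b\ge s/2$. By \eqref{low}, $X\ge1-aF(1)\ge1-\beta^2/2=X_0$. Since $X_0\ge\frac78(1-\frac37c)$, we also have
\begin{equation}\label{sX}
\frac s{X_0}\le\frac87\Big(1-\frac{4c}7\Big).
\end{equation}

We first bound $\al$. By \eqref{flux} and $\omega\le k(1+c)$,
\[
\al^2\le\frac{\sqrt3}{8\pi}\,\frac{1+c}{cX_0}\,s^2 .
\]
The function $(1+c)/(cX_0)$ is log-convex, and it is at most $5.5$ at $c=0.3$ and at $c=1$. For $c\le0.3$ we use $\al^2\le\frac3{16}$ instead. In all cases
\begin{equation}\label{loc}
\al^2\le\min\big(\tfrac3{16},\,0.4s^2\big)\le0.275s\le0.55b .
\end{equation}
Expanding in powers of $\beta$ gives
\[
\int_0^1\frac w{b^2}\,d\tau=\sum_{j\ge0}\frac{\beta^j}{j+2}\le\frac16+\frac2{3s},\qquad\int_0^1\frac w{b^3}\,d\tau=\frac1s .
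\]
Thus $\al^2\int_0^1wb^{-2}d\tau\le0.215$, and \eqref{up} gives $X\le e^{0.215}\le1.24$.

Since $0\le\Omega<1$, system \eqref{var} shows that $(P^2+\frac\Omega4(\delta\ell)^2)^{1/2}$ has derivative at most $|f|+\frac12|g|$. Therefore
\begin{equation}\label{duh}
|\delta\ell(1)|\le\int_0^1\frac{2w^2}{\tau bX}\Big(\int_0^\tau\big(|f|+\tfrac12|g|\big)\Big)d\tau+\int_0^1|g|\,d\tau .
\end{equation}

$\bullet$ Let $\delta=k\pa_k$. By \eqref{Ebd}, $\int_0^\tau|f|\le a\log\frac1w+1.24\al^2\tau/(wb)$. Hence
\[
|\delta\ell(1)|\le\int_0^1\frac{2aF_\tau}{1-aF}\,d\tau+\frac{2.48\al^2}{X_0}\int_0^1\frac w{b^2}\,d\tau\le2\log\frac1{X_0}+\frac{0.54}{X_0}.
\]
The right side is convex in $c$. It is less than $1$ at $c=0$ and less than $\frac52$ at $c=1$. So it is at most $1+\frac32c$.

$\bullet$ Let $\delta=\pa_c$. Then $\delta\beta=\frac12$ and $\delta a=a/\beta\le\frac34\beta$. We claim that
\[
0\le X-\frac{w^2}X\le3\tau,\qquad w^2X\xi^2\le\frac\tau8,\qquad|\ell_\tau|\le\frac{aw}{b^2}.
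\]
The first bound follows from $X_\tau\le1.24\cdot0.55$ and $1-w^2/X\le(2+\al^2)\tau$. For the second, if $\xi\ge0$ then \eqref{low} gives
\[
w^2X\xi^2\le\frac{a^2}{4X_0}\Big(w\log\frac1w\Big)^2\le\frac{9\tau}{32e}.
\]
If $\xi<0$, then \eqref{up} and \eqref{loc} give $w^2X\xi^2\le1.24\cdot0.275^2\tau^2$. The third bound follows from \eqref{up}, \eqref{low} and $X\ge w$.

Inserting these bounds and \eqref{E}, \eqref{Ebd} in \eqref{src}, we get
\[
|g|\le\frac{a\tau w}{2b^3},\qquad|f|+\tfrac12|g|\le\frac{9\beta}{16b}+\frac{7\tau}{16b^2}+\frac{0.31\al^2\tau}{w^2b^2}.
\]
The primitive of the last expression is at most
\[
\frac{9\beta}{16}\log\frac1w+\frac{7\tau^2}{16b}+\frac{0.31\al^2\tau^2}{wb^2}.
\]
Then \eqref{duh} and \eqref{loc} yield
\[
|\delta\ell(1)|\le\frac1{X_0}\Big(\frac{9\beta}8F(1)+\frac7{16}+\frac{0.62\al^2}s\Big)+\frac a{2s}
\le\frac{0.73\beta+0.61}{X_0}+\frac{3\beta^2}{8s}.
\]
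By \eqref{sX} and $\beta^2\le(1+3c)/4$,
\[
s|\delta\ell(1)|\le\frac87\Big(1-\frac{4c}7\Big)(0.975+0.365c)+\frac3{32}(1+3c)\le1.21+0.07c<\frac43 .
\]

\subsection{The derivative on the right side}
Here $\delta=\pa_c$, $\delta\beta=-\frac12$ and $\delta a=-2k^2s$. Put $A=2k^2s(1+n)\le0.55s$. By \eqref{loc}, $n\le s^2$. From \eqref{src} and \eqref{sub},
\[
\frac{|f|}X\le\frac A{2b}+\frac{n\tau}{4w^2b^2},\qquad|g|\le\frac{n\tau w}{2b^3}.
\]
On $[0,\tau_1]$ with $\tau_1<1$, let $M=\sup|(\delta\ell)_\tau|$. Since $X\ge1$ increases and $|\Omega|\le\frac3{16}$, system \eqref{var} gives
\[
|\delta\xi|\le\frac\tau{2b}\Big(A+\frac{3M}{16}\Big)+\frac{n\tau^2}{4wb^2},\qquad
|(\delta\ell)_\tau|\le w\Big(A+\frac{3M}{16}\Big)+\frac{n\tau w}{b^3}.
\]
Because $b\ge1-\tau/2$, we have $\tau w\le b^3$ and $\int_0^1\tau wb^{-3}d\tau\le6-8\log2<0.455$. Hence $M\le\frac{16}{13}(A+n)$, and
\[
|\delta\ell(1)|\le\frac A2+\frac3{26}(A+n)+0.455n\le(0.34+0.58s)s\le\frac s{2-s}.
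\]
The last step holds because $(2-s)(0.34+0.58s)\le0.97$. Since $2-s=1+c$, part (3) is proved. \qed

\section{The zeros of the dispersion relation}

\subsection{Uniqueness of the neutral mode}
Fix $m\ge1$. For $0<k<\sqrt3/4$ and $1-\frac1m<c<1$ define
\[
L(k)=-\log\cos\phi,\qquad\cA=\pi\omega-L-\log R,\qquad\cB=\log\frac{2\pi\al^2cX_-}{\omega s^2}.
\]
By Proposition \ref{neutral}, every neutral mode with $k\le\frac12$ and $c\ge0$ solves $\cA=\cB=0$.

We collect some elementary facts. We have $\theta<\pi k<1.361$, so $S\ge0.71$. Since $m>1/(1+c)$, we have $\gamma_+^2<4c/(1+c)^2$. Together with $X_+\ge1$, this gives
\begin{equation}\label{R}
T\ge\frac{\theta^2}2,\qquad R\ge\cos\theta+\frac\theta2\sin\theta\ge1-\frac{\theta^4}{24}\ge S .
\end{equation}
We also use $0\le S-\cos\theta\le\theta^2/3\le1-\cos\theta$ and $2\cos\theta+\theta\sin\theta\le2$.

\begin{lemma}\label{Ak}
At every zero of $\cA$ we have $\dot\cA\le-\pi\omega$.
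\end{lemma}

\begin{proof}
Since $\dot\omega=\omega$, it is enough to prove
\begin{equation}\label{goal}
2\log R-\dot R/R\le\dot L-2L .
\end{equation}
Indeed, at a zero of $\cA$ this says that $\dot L+\dot R/R\ge2\pi\omega$.

The Taylor coefficients of $L$ are non-negative, and $L=2\pi^2(k^4+2k^6+\cdots)$. Thus $\dot L-2L\ge4\pi^2k^4(1+4k^2)$.

By Proposition \ref{est}(2), $\dot T\ge2T$. Hence $\dot R\ge-\theta\sin\theta+T(S+\cos\theta)$, and so $2(R-1)-\dot R\le T\theta^2/3$. It follows that
\[
2\log R-\frac{\dot R}R\le2\Big(\log R-1+\frac1R\Big)+\frac{T\theta^2}{3R}\le\frac{(R-1)^2}{\min(R,1)^2}+\frac{T\theta^2}{3R}.
\]
If $R\ge1$, then $R-1\le T-\theta^2/3$, and the right side is at most $T^2$. If $R<1$, then \eqref{R} gives $R\ge0.85$ and $1-R\le0.16T$, and the right side is again at most $T^2$. Finally,
\[
T^2\le\frac{\pi^4k^4}4e^{4.94k^2}\le4\pi^2k^4(1+4k^2).
\]
By convexity in $k^2$, the last inequality needs checking only at $k^2=0$ and $k^2=\frac3{16}$, where it holds. This proves \eqref{goal}.
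\end{proof}

For fixed $c$, the function $\cA$ is positive for small $k$ and tends to $-\infty$ as $k\uparrow\sqrt3/4$. By Lemma \ref{Ak} it has exactly one zero $k=K(c)$, and $K$ is real analytic.

\begin{proposition}\label{uniq}
The function $c\mapsto\cB(K(c),c)$ has positive derivative at each of its zeros. Consequently $\cA=\cB=0$ has at most one solution, and the Jacobian of $(\cA,\cB)$ does not vanish there.
\end{proposition}

\begin{proof}
We work at a point where $\cA=\cB=0$, so that Proposition \ref{est}(3) applies. Put
\[
r=\pa_c\log\omega=\frac{1+c}{(1+c)^2-m^{-2}}\le\frac{1+c}{c(2+c)}.
\]
Then
\begin{equation}\label{Bk}
\dot\cB=1+k\pa_k\log X_-\ge-\frac{3c}2,
\end{equation}
and
\begin{equation}\label{Bc}
\pa_c\cB\ge\frac1c+\frac2s-r-\frac4{3s}\ge\frac1{2c}+\frac2{3s}-\frac14\ge\Big(\sqrt{\tfrac12}+\sqrt{\tfrac23}\Big)^2-\frac14>2.07 .
\end{equation}

Next we estimate $\pa_c\cA=\pi\omega r-\pa_cR/R$. Since $\pa_c\theta^2=2\pi^2k^2s$,
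\[
\pa_cR=S\,\pa_cT-\pi^2k^2s\Big(S+T\,\frac{S-\cos\theta}{\theta^2}\Big).
\]
Moreover,
\[
\frac{\pa_cT}T=\frac s{c(1+c)}+\pa_c\log X_+\in\Big[0,\frac sc\Big].
\]

For a lower bound on $\pa_c\cA$, let $\kappa=m^{-2}(1+c)^{-2}\in(0,1)$. Then $\pi\omega r=\pi k/\sqrt{1-\kappa}$. Using $S\le R$ and $X_+<1.6$, we get
\[
\frac{\pa_cR}R\le\pi^2k^2s\,\frac SR\,(2\kappa X_+-1)\le\pi^2k^2\max(3.2\kappa-1,0).
\]
Since $(3.2\kappa-1)\sqrt{1-\kappa}\le0.71$ and $\pi k<1.361$, we conclude that $\pa_c\cA>0$.

For an upper bound, $S\le R$ and $T\le R/S$ give $-\pa_cR/R\le1.47\pi^2k^2s$. By \eqref{flux} and $s<1/m$, we have $\pi^2k^2\le\pi\omega/(2cX_0)$. Hence, by \eqref{sX},
\[
\frac{c\,\pa_c\cA}{\pi\omega}\le\frac{1+c}{2+c}+\frac{0.735s}{X_0}\le\frac12+\frac c4+0.84-0.48c\le1.34 .
\]

By Lemma \ref{Ak}, $\pa_c\log K=-\pa_c\cA/\dot\cA$ therefore lies in $[0,1.34/c]$. With \eqref{Bk} and \eqref{Bc} we obtain
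\[
\frac d{dc}\cB(K(c),c)=\pa_c\cB+\dot\cB\,\pa_c\log K\ge2.07-\frac32\cdot1.34>0 .
\]
A differentiable function on an interval with positive derivative at each zero has at most one zero.
\end{proof}

\subsection{The case $m\ge1$}

\begin{lemma}\label{two}
If $m\ge1$, then $N(\al)=2$ for all small $\al>0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{semi} and \ref{ends}, there is a small $\varepsilon\in(0,1/m)$ such that all unstable eigenvalues lie in $\{c_i>0,\ |c|<1,\ |c\pm1|>\varepsilon\}$. We follow $\arg W$ along the right half of the boundary of this domain, from $c=0$ to $c=i$.

\emph{The segment $[0,1-\varepsilon]$.} Integrate \eqref{ray} from a fixed nearby point up to $Y_c$. This gives $|q_\pm|\le C\al+C\al^2\sup|p_\pm|/|Y-Y_c|$, so \eqref{long} extends to $p_\pm(Y_c)\to1$, uniformly on the segment. Thus $W=(1+o(1))\cD$ there.

By Proposition \ref{cross}, $\re\cD>0$ for $0\le c\le1-\frac1m$. In particular $W(\al,0)$, which is real, is positive. For $1-\frac1m<c\le1-\varepsilon$ we have $\omega_+=0$ and $\omega_-\ge\al\sqrt{2c}$. So \eqref{imD} gives $\im\cD>0$ for small $\al$. Hence $\arg\cD$ stays in $(-\pi/2,\pi)$ along the segment.

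\emph{The arc $|c-1|=\varepsilon$.} From here on $W/\al\to\cD_0$ uniformly. On this arc $\cD_0=-(1-c)^{-2}(1+O(\varepsilon^2))$. So the argument starts close to $\pi$ and ends close to $2\pi$.

\emph{The unit circle.} Here
\[
c\,\cD_0=\frac{\gamma_+}{|1-c|^2}-\frac{\gamma_-}{|1+c|^2}
\]
has positive imaginary part. So $\arg(c\cD_0)$ stays in $(2\pi,3\pi)$. At $c=i$ we have $\cD_0=\im\gamma_+>0$, and therefore $\arg\cD_0=2\pi$.

By \eqref{sym}, the left half of the boundary contributes the same amount. The total variation is $4\pi$, and $N=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We have $N=2$ for small $\al$ by Lemma \ref{two}, and $N=0$ for $k\ge\frac12$ by Proposition \ref{cut}. By Lemma \ref{const}, there is a neutral mode with $k\le\frac12$. By Propositions \ref{neutral} and \ref{uniq} and by \eqref{sym}, such modes occur at a single wavenumber $\al_c<\sqrt3/(4m)$, with a single pair of speeds $\pm c_0$, and $1-\frac1m<c_0<1$.

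Lemma \ref{const} now gives $N=2$ on $(0,\al_c)$ and $N=0$ on $(\al_c,\infty)$. Since $\cU(m)$ is open, $N(\al_c)=0$. As $\al\uparrow\al_c$, every limit point of the eigenvalues is thus a real zero of $W(\al_c,\cdot)$. By \eqref{sym}, the two eigenvalues converge to $c_0$ and $-c_0$. The analyticity of $\al_c$ follows from Proposition \ref{uniq} and the implicit function theorem.

Write $k=m\al_c$ and $c=c_0$, and suppose that $k\le\frac14$. From \eqref{flux}, $\omega\ge k\sqrt{c(2+c)}$ and $\al\le k$, we get
\[
s^2\sqrt{1+2/c}\le2\pi kX_-<1.95 .
\]
This forces $c>\frac15$, and so $\pi\omega>2.08k$. On the other hand, $L/k$ is increasing, so $L\le4L(\frac14)k\le0.37k$. Also $\log R\le T\le\frac{\pi^2}2k^2e^{2.47/16}\le1.45k$. These bounds contradict $\cA=0$. Hence $\al_c>1/(4m)$.

Finally let $m\to\infty$. Since $s<1/m$ and $\al<1/m$, we have $\omega/k=2+O(m^{-1})$ and $R=1+O(m^{-2})$. Thus $\cA=0$ gives $L(k)/k=2\pi+O(m^{-1})$. The function $L/k$ increases from $0$ to $\infty$ on $(0,\sqrt3/4)$, with positive derivative. The equation $L=2\pi k$ is \eqref{kstar}. Hence $k=k_*+O(m^{-1})$.
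\end{proof}

\subsection{The case $m<1$}

\begin{proof}[Proof of Theorem \ref{main}(3) and (1)]
We first compute the sign of $W(\al,0)$, by comparison with Blumen's function $\psi=(\cosh Y)^{-\al^2}$ \cite{Bl}. For $c=0$, the solution $p_+$ is positive on $[0,\infty)$, and
\[
\Big(\psi\Big(q_++\frac{\al^2p_+}U\Big)\Big)'=\al^2(1-m^2-\al^2)\,p_+\psi .
\]
For $c=0$ the functions $G_\pm$ contain no logarithm, so $p_+$ is holomorphic at $Y=0$ and $p_-(Y)=p_+(-Y)$. Write $q_+=-\al^2p_+(0)/Y+q_0+O(Y)$. Then
\[
W(\al,0)=2p_+(0)q_0=2\al^2(\al^2+m^2-1)\,p_+(0)\int_0^\infty p_+\psi\,dY .
\]
By \eqref{sym}, $W$ is real on the imaginary axis. The value $W(\al,i)$ never vanishes by Lemma \ref{semi}, and it is positive for small $\al$ because $\cD_0(i)>0$. So it is positive for all $\al$. If $\al^2+m^2<1$, then $W(\al,0)<0$, and $W$ has a zero between $0$ and $i$. This proves the inclusion in (3).

Now let $m\le\frac9{10}$, $\al^2+m^2>1$ and $k\le\frac12$. We show that $W$ has no zero in $(-1,1)$. We have just seen that $W(\al,0)>0$. Suppose that $W(\al,c)=0$ with $0<c<1$. The right side is subsonic and $d>0$. So \eqref{imD} shows that $\omega>0$ and that \eqref{flux} holds. Put $\mu=m^{-2}-1$. Then $\al^2>m^2\mu$, and
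\[
\omega=k\sqrt{c(2+c)-\mu}\le\frac{kc(2+c)}{2\sqrt\mu}\le\frac{\al^2c(2+c)}{2\mu}.
\]
By Proposition \ref{est}(1), $X_-\ge1-a\ge s(3+c)/4$. Hence \eqref{flux} implies
\[
\mu\le\frac{(2+c)(1-c)}{\pi(3+c)}\le\frac2{3\pi}<0.22 .
\]
This is false, since $\mu\ge\frac{19}{81}>0.23$.

By Lemma \ref{const} and Proposition \ref{cut}, $N=0$ for all $\al>\sqrt{1-m^2}$. The endpoint is stable because $\cU(m)$ is open. This proves (3).

The first assertion of (1) is Proposition \ref{cut}. For $m=1/\sqrt2$, part (3) gives instability whenever $\al m<\frac12$. So the constant $\frac12$ is optimal.
\end{proof}

\end{document}
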